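\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\occ}{\mathrm{occ}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\str}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\title{A Simple Compressed Index for Consecutive Occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An index for gapped consecutive occurrences receives two patterns and a range $[a,b]$, and lists the consecutive occurrences of the patterns whose distance lies in the range. For a text of length $N$ given by a straight-line program of size $g$, Gawrychowski, Gourdel, Starikovskaya, and Steiner [CPM 2023] constructed such an index for $a=0$. It takes $O(g^5\log^5 N)$ space, and its query time is optimal up to polylogarithmic factors. We give a short and elementary proof of their theorem. If a pattern is longer than the grammar, a query has time to scan the whole grammar. If not, there are only $O(g^4)$ essentially different pairs of patterns, and the results of their scans can be stored. The resulting index supports every range $[a,b]$, takes $O(g^5)$ space, and reports $\occ$ pairs for patterns of length $m$ in $O((m+\occ)\log N)$ time.
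\end{abstract}

\section{Introduction}

A text index stores a string of length $N$ so that patterns can be found without reading the string again. For a single pattern, suffix trees~\cite{Weiner} and suffix arrays~\cite{MM} achieve this in linear space. Queries about the relative position of two patterns appear to be harder. For example, Kopelowitz and Krauthgamer~\cite{KK} gave trade-offs and conditional lower bounds for finding the closest occurrences of two patterns.

We consider \emph{gapped indexing for consecutive occurrences}. A query specifies patterns $P_1,P_2$ and a range $[a,b]$. It asks for every occurrence of $P_1$ that is followed, at a distance in $[a,b]$, by an occurrence of $P_2$, with neither pattern occurring in between. Navarro and Thankachan~\cite{NT} solved the one-pattern version with $O(N\log N)$ space and optimal query time. For two patterns, Bille et al.~\cite{BGPS} showed that near-linear space and near-optimal query time cannot be combined unless a conjecture on set disjointness fails.

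One can hope for more when the text is described by a small straight-line program (SLP), a setting in which single patterns can be indexed efficiently~\cite{CN,CEKNP}. For an SLP of size $g$, patterns of length $O(m)$, and ranges $[0,b]$, Gawrychowski, Gourdel, Starikovskaya, and Steiner~\cite[Theorem~1.1]{GGSS23} obtained an index with $O(g^5\log^5 N)$ space and query time $O(m\log N+(1+\occ)\log^4 N\log\log N)$, where $\occ$ is the size of the output. Their proof uses a locally consistent run-length grammar, tries searched with fingerprints, heavy paths, and orthogonal range searching, followed by an analysis of eight possible placements of the patterns. We prove the following stronger statement without any of these.

\begin{theorem}\label{thm:main}
Let $S$ be a string of length $N$ represented by an SLP of size $g$. There is a deterministic data structure of size $O(g^5)$ that, given patterns $P_1,P_2$ of length at most $m$ and a range $[a,b]$, reports all $\occ$ consecutive occurrences of $P_1,P_2$ in $S$ with distance in $[a,b]$ in $O((m+\occ)\log N)$ time.
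\end{theorem}

Setting $a=0$ gives the theorem of~\cite{GGSS23}. The exponent of $g$ is the same as there, but the bounds now cover arbitrary $a$, a case which that paper left open.

The proof is as follows. One scan of the grammar, in $O((m+g)\log N)$ time, produces an $O(g)$-word \emph{summary} of all consecutive occurrences of $P_1,P_2$, from which any range can be reported. If $m$ is at least about $g$, the scan fits in the query time. Otherwise, we use the fact that the patterns of length $O(g)$ have only $O(g^2)$ different sets of occurrences in $S$. We store a summary for each of the $O(g^4)$ pairs of such sets, and the query looks it up.

Most ingredients have precedents. Relevant co-occurrences, their detection by predecessor queries, and their periodic repetition all appear in~\cite{GGSS23}. The same authors later solved the problem without an index in $O(g+m+\occ)$ time~\cite{GGSS24}, and our scan should be seen as a slower, elementary counterpart of that algorithm. Its first step follows the usual approach to compressed pattern matching~\cite{Gaw,GG}. Truncated suffix trees serve short patterns in the compressed index of Nishimoto et al.~\cite{NTT}, and Bals et al.~\cite{Bals} precompute counting queries for patterns that are too short to pay for their own processing. Reporting by climbing the grammar is standard~\cite{CN}. Our contribution is to combine scanning with tabulation, and to give a short proof of the scan.

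No result of~\cite{GGSS23,GGSS24} is assumed. Apart from textbook string algorithms and the periodicity lemma, we only use the fact that an SLP can be balanced. Even there, Rytter's simple construction with AVL trees~\cite{Rytter} is enough to recover the bounds of~\cite{GGSS23}.

We work in the unit-cost RAM with $\Theta(\log N)$-bit words, where $N\ge2$ and a character fits in a word. Space is measured in words.

\section{Preliminaries}

Positions in a string $X$ start at $0$. We write $X[i\dots j)$ for $X[i]\cdots X[j-1]$, and $X[i\dots]$ for the suffix starting at $i$. Patterns are non-empty. An \emph{occurrence} of $P$ in $X$ is a position $q$ with $X[q\dots q+|P|)=P$.

A pair $(q_1,q_2)$ with $q_1\le q_2$ is a \emph{consecutive occurrence}, or \emph{co-occurrence}, of $P_1,P_2$ in $X$ if $q_1$ is the only occurrence of $P_1$ in $[q_1,q_2]$ and $q_2$ is the only occurrence of $P_2$ in $[q_1,q_2]$. Its \emph{distance} is $q_2-q_1$. Note that the co-occurrences depend only on the two sets of occurrences.

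A \emph{progression} is a finite arithmetic progression of integers, where any set with at most two elements qualifies. We store it in $O(1)$ words, and can shift it or intersect it with an interval in constant time. An integer $p\ge1$ is a \emph{period} of $X$ if $X[i]=X[i+p]$ whenever both sides are defined. The periodicity lemma~\cite{FW} implies that if $p,p'$ are periods of $X$ and $p+p'\le|X|$, then so is $\gcd(p,p')$. We recall a standard consequence.

\begin{fact}\label{fact:ap}
If $|X|\le2|Y|$, then the occurrences of $Y$ in $X$ form a progression.
\end{fact}
\begin{proof}
Let $i<j<k$ be three successive occurrences. Then $j-i$ and $k-j$ are periods of $Y$ with sum at most $|Y|$, so their greatest common divisor $r$ is a period of $Y$. The three copies of $Y$ overlap and are shifted by multiples of $r$, so $X[i\dots k+|Y|)$ has period $r$. Thus $i+r$ and $j+r$ are occurrences, and $j-i=k-j=r$.
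\end{proof}

\begin{fact}[\cite{MM,BF}]\label{fact:lcp}
For a string $P$ of length $m\le N$, one can build in $O(m\log N)$ time the suffix array of $P$, and a structure that returns the length of the longest common prefix of any two suffixes of $P$ in constant time.
\end{fact}

A \emph{piece} of $P$ is a possibly empty substring of $P$, specified by its endpoints. If two strings are each a concatenation of at most two pieces, then Fact~\ref{fact:lcp} gives their longest common prefix and their lexicographic order in constant time.

\subsection{Grammars}

An \emph{SLP} is an acyclic context-free grammar in which each non-terminal $A$ has exactly one production, either $A\to BC$ for non-terminals $B,C$, or $A\to c$ for a character $c$. The string derived from $A$ is denoted by $\str A$, and the SLP \emph{represents} the string derived from its initial symbol. Its \emph{size} is the number of non-terminals, and its \emph{height} is that of its parse tree. For a node $u$ of the parse tree, $\off(u)$ is the position in the represented string at which the expansion of $u$ begins.

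\begin{fact}[Balancing]\label{fact:balance}
If a string of length $N$ has an SLP of size $g$, then it has an SLP of height $O(\log N)$ and size $O(g\log N)$~\cite{Rytter}, and even one of height $O(\log N)$ and size $O(g)$~\cite{GJL}.
\end{fact}

From now on we fix an SLP $G$ for $S$ of height $O(\log N)$ and denote its size by $n$. We discard the non-terminals that do not appear in the parse tree, so $n<2N$, and we store all lengths $|\str A|$. Our index will take $O(n^5)$ space. This is $O(g^5\log^5N)$ with the first bound of Fact~\ref{fact:balance}, and $O(g^5)$ with the second.

\begin{definition}[Relevant intervals and occurrences]
A non-empty interval of positions of $\str A$ is \emph{relevant} for $A$ if either $A\to c$, or $A\to BC$ and the interval contains both $|\str B|-1$ and $|\str B|$. An occurrence $q$ of $P$ in $\str A$ is \emph{relevant} if $[q,q+|P|)$ is.
\end{definition}

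\begin{observation}\label{obs:lowest}
For every non-empty interval $I$ of positions of $S$, there is exactly one node $u$ of the parse tree such that $I-\off(u)$ is relevant for the label of $u$. It is the lowest node that is labeled by a non-terminal and covers $I$.
\end{observation}

\subsection{Compact Tries}

A single trie identifies the set of occurrences of any short pattern.

\begin{lemma}\label{lem:trie}
There is a set $\mathcal R$ of $O(n^2)$ substrings of $S$ and a structure of size $O(n^3)$ with the following property. Given a pattern $P$ with $|P|\le n$, in $O(|P|\log N)$ time it either finds that $P$ does not occur in $S$, or returns the identifier of a string $\widehat P\in\mathcal R$ that has the same occurrences in $S$ as $P$.
\end{lemma}
\begin{proof}
For $0\le i<N$, let $W_i=S[i\dots\min(i+n,N))$. Fewer than $n$ of these strings are shorter than $n$. By Observation~\ref{obs:lowest}, each of the others is spelled by a relevant interval of length $n$ of some non-terminal, and a non-terminal has at most $n$ such intervals. Hence there are $O(n^2)$ distinct strings $W_i$. Build their compact trie, with an explicit node for each of them and with edge labels written out in full. It has $O(n^2)$ nodes and takes $O(n^3)$ space. Let $\mathcal R$ consist of the strings spelled by the paths from the root to the other nodes.

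A string of length at most $n$ occurs at $i$ if and only if it is a prefix of $W_i$. We follow $P$ from the root, choosing children by binary search. If this fails, $P$ does not occur in $S$. Otherwise, let $\widehat P$ be the string of the first node at or below the point reached. The strings $P$ and $\widehat P$ are prefixes of the same strings $W_i$, so they have the same occurrences.
\end{proof}

\section{Occurrences of one pattern in the non-terminals}

This section describes the scan of $G$ for a single pattern $P$. Let $\Occ(A)$ be the set of occurrences of $P$ in $\str A$, and let $\Rel(A)$ be the set of relevant ones. Let $\pred(A,i)$ be the largest $q\in\Occ(A)$ with $q\le i$, or $-\infty$ if there is none.

\begin{theorem}\label{thm:one}
A pattern $P$ of length $m\le N$ can be processed in $O((m+n)\log N)$ time so that, for every non-terminal $A$, we can return:
\begin{enumerate}
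\item the set $\Rel(A)$, which is a progression, in constant time;
\item the smallest and the largest element of $\Occ(A)$, if any, in constant time;
\item the value $\pred(A,i)$, for any given $i$, in $O(\log N)$ time.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:one}}

Apply Fact~\ref{fact:lcp} to $P$ and to its reverse. Let $\pre(A)$ be the longest prefix of $\str A$ that is a substring of $P$, and let $\suf(A)$ be the longest such suffix.

\begin{claim}\label{claim:presuf}
All strings $\pre(A)$ and $\suf(A)$ can be computed, as pieces of $P$, in $O(n\log N)$ time.
\end{claim}
\begin{proof}
Let $X$ be a character or a concatenation of two pieces. The longest prefix of $X$ that is a substring of $P$ is the longest common prefix of $X$ and one of its two lexicographic neighbors among the suffixes of $P$. We can thus find it in $O(\log N)$ time by binary search in the suffix array.

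Process the non-terminals bottom-up. If $A\to c$, apply the search to $X=c$. Suppose that $A\to BC$. If $\pre(B)$ is shorter than $\str B$, then $\pre(A)=\pre(B)$. Otherwise, $X=\pre(B)\pre(C)$ is a prefix of $\str A$ that begins with $\pre(A)$, and we apply the search to $X$. The strings $\suf(A)$ are computed symmetrically.
\end{proof}

\begin{claim}\label{claim:concat}
After $O(m)$ further preprocessing time, the progression of occurrences of $P$ in a concatenation $UV$ of two pieces can be computed in $O(\log N)$ time.
\end{claim}
\begin{proof}
The occurrences form a progression by Fact~\ref{fact:ap}. Let $\ell=\lceil m/2\rceil$. Every occurrence has its first $\ell$ characters in $U$ or its last $\ell$ characters in $V$. We find those of the first kind as a progression. The second kind is symmetric, and the union is determined by its two smallest elements and its largest one.

Let $H=P[0\dots\ell)$. By Fact~\ref{fact:ap}, the occurrences of $H$ in $P$ form a progression, which we compute once in $O(m)$ time. Restricting it to the piece $U$ gives the occurrences $t_0<\dots<t_k$ of $H$ in $U$. Put $Z_i=(UV)[t_i\dots]$. We need the indices $i$ such that $Z_i$ begins with $P$.

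If there is at most one $t_i$, we check it directly. Otherwise, the difference $p$ of the progression satisfies $p\le m-\ell\le\ell$, so $Z_i=H[0\dots p)\,Z_{i+1}$ for all $i<k$. Prepending the same string to two strings preserves their lexicographic order. Hence $Z_i<Z_{i+1}$ if and only if $Z_{i+1}<Z_{i+2}$, and the sequence $Z_0,\dots,Z_k$ is monotone. Its members that begin with $P$ are therefore contiguous. Each $Z_i$ is a concatenation of two pieces, so one comparison gives the direction of the sequence, and two binary searches find these members in $O(\log N)$ time.
\end{proof}

We can now prove the three parts of the theorem. They are trivial for $A\to c$, so let $A\to BC$. A relevant occurrence consists of a suffix of $\str B$ and a prefix of $\str C$, both of which are substrings of $P$. It therefore lies within $\suf(B)\pre(C)$. To obtain $\Rel(A)$, we apply Claim~\ref{claim:concat} to this concatenation, shift the result by $|\str B|-|\suf(B)|$, and intersect it with the open interval $(|\str B|-m,|\str B|)$. We store the result for every $A$.

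Next, we have
\[
\Occ(A)=\Occ(B)\ \cup\ \Rel(A)\ \cup\ \bigl(|\str B|+\Occ(C)\bigr).
\]
This gives all minima and maxima bottom-up in $O(n)$ time. To compute $\pred(A,i)$, take the largest of the predecessors of $i$ in the three sets. For $\Rel(A)$ this takes constant time. If $i<|\str B|$, the third set contributes nothing, and we recurse in $B$. Otherwise, the first set contributes its maximum, and we recurse in $C$ with $i-|\str B|$. As $G$ has height $O(\log N)$, the query takes $O(\log N)$ time. \qed

\section{Compressed Indexing for Gapped Co-occurrences}

We now prove Theorem~\ref{thm:main}. Short and long patterns will share the following representation of their co-occurrences.

\begin{definition}[Summary]
A \emph{group} is a triple $(A,Y,d)$, where $A$ is a non-terminal, $Y$ is a non-empty progression, and $d\ge0$ is an integer. It \emph{generates} the pair
\[
(\off(u)+y-d,\ \off(u)+y)
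\]
for each $y\in Y$ and each node $u$ of the parse tree labeled by $A$. A \emph{summary} of $P_1,P_2$ is a list of at most $3n$ groups, sorted by $d$, that together generate every co-occurrence of $P_1,P_2$ in $S$ exactly once, and generate nothing else.
\end{definition}

\begin{lemma}\label{lem:summary}
Any two patterns of length at most $m\le N$ have a summary, and it can be computed in $O((m+n)\log N)$ time.
\end{lemma}

\subsection{Structure of co-occurrences}

We first deal with the possibility that $P_2$ occurs in $P_1$.

\begin{claim}\label{claim:inside}
If the first occurrence of $P_2$ in $P_1$ is $\delta$, then the co-occurrences in $S$ are exactly the pairs $(q,q+\delta)$, where $q$ is an occurrence of $P_1$.
\end{claim}
\begin{proof}
Let $q$ be an occurrence of $P_1$. Then $P_2$ occurs at $q+\delta$, and it does not occur in $[q,q+\delta)$, because such an occurrence would lie inside this copy of $P_1$. So $q$ can only be paired with $q+\delta$. If $P_1$ also occurred at some $q'\in(q,q+\delta]$, then $P_2$ would occur at $q+\delta\in[q',q'+\delta)$, contrary to what we have just shown, applied to $q'$. Hence $(q,q+\delta)$ is a co-occurrence.
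\end{proof}

If $\delta$ exists, we find it in $O(m)$ time~\cite{KMP} and replace $P_2$ by $P_1[\delta\dots]$. The new pattern occurs in $P_1$ only at $\delta$, so by Claim~\ref{claim:inside} the co-occurrences do not change. For the rest of this subsection we may thus assume that
\begin{equation}\tag{$*$}
P_2\text{ occurs in }P_1\text{ only as a suffix, if at all.}
\end{equation}
Define the \emph{window} of a pair $(x,y)$ with $x\le y$ to be the interval $[x,y+|P_2|)$.

\begin{claim}\label{claim:local}
If the window of $(x,y)$ lies within a string $X$, then whether $(x,y)$ is a co-occurrence in $X$ depends only on the string $X[x\dots y+|P_2|)$.
\end{claim}
\begin{proof}
This string determines whether $P_2$ occurs at $y$. Suppose that it does. It suffices to show that every occurrence of either pattern that starts in $[x,y]$ ends within the window. This is clear for $P_2$. A copy of $P_1$ that starts at or before $y$ and ends beyond the window would contain $P_2$ other than as a suffix, which $(*)$ excludes.
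\end{proof}

Call a co-occurrence in $\str A$ \emph{relevant} if its window is relevant for $A$. Observation~\ref{obs:lowest} and Claim~\ref{claim:local} give the following.

\begin{corollary}\label{cor:bijection}
Let $u$ range over the nodes of the parse tree labeled by non-terminals, and let $(x,y)$ range over the relevant co-occurrences for the label of $u$. Then $(\off(u)+x,\off(u)+y)$ ranges over the co-occurrences in $S$, taking each value exactly once.
\end{corollary}

It remains to show that three groups per non-terminal are enough.

\begin{proof}[Proof of Lemma~\ref{lem:summary}]
Ensure $(*)$ and apply Theorem~\ref{thm:one} to both patterns, using subscripts to tell them apart. Fix a non-terminal $A$. We will partition its relevant co-occurrences into at most three sets of the form $\{(y-d,y):y\in Y\}$, where $Y$ is a progression, in $O(\log N)$ time. By Corollary~\ref{cor:bijection}, the corresponding groups $(A,Y,d)$, collected over all $A$ and sorted by $d$, form a summary. The total time is then $O((m+n)\log N)$.

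An occurrence $y$ of $P_2$ in $\str A$ is the second component of at most one co-occurrence. The first component must be $x=\pred_1(A,y)$, and $(x,y)$ is a co-occurrence if and only if $x>\pred_2(A,y-1)$. We can thus \emph{test} $y$, that is, find this co-occurrence or learn that there is none, in $O(\log N)$ time.

If $A\to c$, we test the only possible occurrence $y=0$. Let $A\to BC$. A co-occurrence $(x,y)$ is relevant if and only if $x<|\str B|<y+|P_2|$. If $y\ge|\str B|$, this forces $y=|\str B|+\min\Occ_2(C)$, because $P_2$ does not occur in $[x,y)$. If $y<|\str B|$, it is equivalent to $y\in\Rel_2(A)$. Write $\Rel_2(A)=\{y_0<\dots<y_k\}$. There are three cases, and we skip any whose positions do not exist.
\begin{enumerate}
\item $y=|\str B|+\min\Occ_2(C)$. We test $y$ and keep the resulting pair if it is relevant.
\item $y=y_0$. We test $y_0$ and keep the resulting pair, if any.
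\item $y=y_i$ with $i\ge1$. Let $p<|P_2|$ be the difference of $\Rel_2(A)$. Since $P_2$ occurs at $y_i-p$, a co-occurrence $(y_i-d,y_i)$ must have $d<p$. For $0\le d<p$, the window of this pair is spelled by the suffix of length $d+|P_2|$ of
\[
\str A[y_i-p\dots y_i+|P_2|)=P_2[0\dots p)\,P_2,
\]
which does not depend on $i$. By Claim~\ref{claim:local}, $(y_i-d,y_i)$ is a co-occurrence either for all $i\ge1$ or for none. We therefore test only $y_1$. If this gives a pair with distance $d$, we keep the group $(A,\{y_1,\dots,y_k\},d)$.
\end{enumerate}
Each case takes one test and yields at most one group.
\end{proof}

\subsection{Index}

The index has three parts:
\begin{enumerate}
\item The grammar $G$, with a list of \emph{parent links} for every non-terminal. A production $A\to BC$ contributes a link from $B$ to $A$ of weight $0$, and a link from $C$ to $A$ of weight $|\str B|$. These are distinct links even if $B=C$.
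\item The structure of Lemma~\ref{lem:trie}.
\item A table that holds a summary of every ordered pair of strings from $\mathcal R$.
\end{enumerate}
The first two parts take $O(n^3)$ space. The table has $O(n^4)$ entries of $O(n)$ words each. The total space is $O(n^5)$.

\subsection{Query}

Consider a query $P_1,P_2,[a,b]$, and let $m=\max(|P_1|,|P_2|)$. If $m>N$, there is nothing to report. Otherwise, we first obtain a summary of $P_1,P_2$ in $O(m\log N)$ time.

\underline{Case $m>n$.} We compute the summary by Lemma~\ref{lem:summary}, which takes $O((m+n)\log N)=O(m\log N)$ time.

\underline{Case $m\le n$.} We apply Lemma~\ref{lem:trie} to both patterns, and stop if one of them does not occur in $S$. Otherwise, we take a pointer to the stored summary of $\widehat P_1,\widehat P_2$. These strings have the same occurrences in $S$ as $P_1,P_2$, and hence the same co-occurrences. A summary is defined only through the pairs that it generates, so this is also a summary of $P_1,P_2$.

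\underline{Reporting.} All pairs generated by a group $(A,Y,d)$ have distance $d$. The answer therefore consists of the pairs generated by the groups with $d\in[a,b]$. These groups are contiguous in the summary, and binary search locates them in $O(\log N)$ time.

For each such group we need the values $\off(u)$ of the nodes $u$ labeled by $A$. These nodes correspond one-to-one to the paths of parent links from $A$ to the initial symbol, and $\off(u)$ is the weight of the path. Every non-terminal appears in the parse tree, so every path of links from $A$ extends to the initial symbol, and has $O(\log N)$ links in total. A backtracking search thus lists the values $\off(u)$ in $O(\log N)$ time each. For each of them we output the $|Y|\ge1$ generated pairs in constant time per pair. No pair is generated twice, so this takes $O(\occ\cdot\log N)$ time over all groups.

The query time is $O((m+\occ)\log N)$, and the space is $O(n^5)=O(g^5)$ by Fact~\ref{fact:balance}. This proves Theorem~\ref{thm:main}. \qed

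\begin{thebibliography}{99}

\bibitem{Bals} B.~Bals, P.~Charalampopoulos, O.~Lachish, S.~P. Pissis, and H.~Verbeek. Text indexing: From reporting to counting. arXiv:2607.24043, 2026.

\bibitem{BF} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. In \emph{LATIN}, 2000.

\bibitem{BGPS} P.~Bille, I.~L. G{\o}rtz, M.~R. Pedersen, and T.~A. Steiner. Gapped indexing for consecutive occurrences. In \emph{CPM}, 2021. arXiv:2102.02505.

\bibitem{CEKNP} A.~R. Christiansen, M.~B. Ettienne, T.~Kociumaka, G.~Navarro, and N.~Prezza. Optimal-time dictionary-compressed indexes. \emph{ACM Trans. Algorithms}, 17(1), 2021.

\bibitem{CN} F.~Claude and G.~Navarro. Improved grammar-based compressed indexes. In \emph{SPIRE}, 2012.

\bibitem{FW} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16(1), 1965.

\bibitem{GG} M.~Ganardi and P.~Gawrychowski. Pattern matching on grammar-compressed strings in linear time. In \emph{SODA}, 2022. arXiv:2111.05016.

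\bibitem{GJL} M.~Ganardi, A.~Je\.z, and M.~Lohrey. Balancing straight-line programs. \emph{J. ACM}, 68(4), 2021. arXiv:1902.03568.

\bibitem{Gaw} P.~Gawrychowski. Pattern matching in Lempel--Ziv compressed strings: Fast, simple, and deterministic. In \emph{ESA}, 2011. arXiv:1104.4203.

\bibitem{GGSS23} P.~Gawrychowski, G.~Gourdel, T.~Starikovskaya, and T.~A. Steiner. Compressed indexing for consecutive occurrences. In \emph{CPM}, LIPIcs 259, 12:1--12:22, 2023. arXiv:2304.00887.

\bibitem{GGSS24} P.~Gawrychowski, G.~Gourdel, T.~Starikovskaya, and T.~A. Steiner. Compressed consecutive pattern matching. In \emph{DCC}, 2024. Journal version in \emph{Information Systems}, 2026.

\bibitem{KMP} D.~E. Knuth, J.~H. Morris, and V.~R. Pratt. Fast pattern matching in strings. \emph{SIAM J. Comput.}, 6(2), 1977.

\bibitem{KK} T.~Kopelowitz and R.~Krauthgamer. Color-distance oracles and snippets. In \emph{CPM}, 2016.

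\bibitem{MM} U.~Manber and G.~Myers. Suffix arrays: A new method for on-line string searches. \emph{SIAM J. Comput.}, 22(5), 1993.

\bibitem{NT} G.~Navarro and S.~V. Thankachan. Reporting consecutive substring occurrences under bounded gap constraints. \emph{Theor. Comput. Sci.}, 638:108--111, 2016.

\bibitem{NTT} T.~Nishimoto, Y.~Takabatake, and Y.~Tabei. A compressed dynamic self-index for highly repetitive text collections. arXiv:1711.02855, 2017.

\bibitem{Rytter} W.~Rytter. Application of Lempel--Ziv factorization to the approximation of grammar-based compression. \emph{Theor. Comput. Sci.}, 302, 2003.

\bibitem{Weiner} P.~Weiner. Linear pattern matching algorithms. In \emph{14th Annual Symposium on Switching and Automata Theory}, 1973.

\end{thebibliography}
\end{document}
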